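\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RPi}{\mathbb{RP}^{\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Map}{\operatorname{Map}}

\title{Functional Integrals of Ising Type in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

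\begin{document}

\begin{abstract}
We study the functional $t^{\#H}a^{\chi(H)}$ on immersed hypersurfaces $H$ in the $n$-sphere. It is reflection positive exactly when $t$ is an integer, and in that case it is complete finite for every $n\geq 3$. This proves Liu's conjecture on the functional of Ising type for all $n\geq3$; we show that the conjecture fails for $n=2$. We classify the morphisms of the resulting unitary spherical $n$-categories in terms of the stable homotopy groups of $\RPi$, and we compute the partition function of the $n+1$ alterfold TQFT on every manifold with any boundary configuration. In particular, the 3+1 theory of Ising type distinguishes no 2-knot from the unknot, while the whole series detects every 2-knot whose group has a non-cyclic finite quotient.
\end{abstract}

\maketitle

\section{Introduction}

This paper constructs a series of unitary topological quantum field theories (TQFTs) in every dimension from one formula, and then solves them. The formula is
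\[
Z_{t,a}(H)=t^{\#H}a^{\chi(H)},\qquad t,a>0,
\]
where $H$ is a closed hypersurface immersed in $S^n$ with normal crossings, $\#H$ is its number of components, and $\chi(H)$ is its Euler number. The case $t=2$, $a=2^{-1/4}$ is the functional of Ising type introduced by Liu. He conjectured that it is reflection positive and complete finite in all dimensions \cite[Conjecture 1]{Liu24}. Theorem \ref{Thm: CF} settles this conjecture.

The model for such a result is the case of embedded curves in $S^2$. By the index theorem of Jones \cite{Jon83,Jon21}, the functional $t^{\#H}$ on embedded curves is reflection positive iff $t=2\cos(\pi/\ell)$ or $t\geq 2$. The first series has finite depth, and it leads to 2+1 TQFTs in the sense of Atiyah \cite{Ati88} through the Turaev--Viro state sum \cite{TV92}.

Liu \cite{Liu24} extended the last step to any dimension. A functional on configurations in $S^n$ gives a unitary $n+1$ alterfold TQFT, provided that it has three properties:
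\begin{enumerate}
\item (RP) it is reflection positive;
\item (HI) it is invariant under homeomorphisms;
\item (CF) it is complete finite.
\end{enumerate}
Related extension theorems are due to Walker \cite{Wal21} and Wesley \cite{Wes26}, and equivariant theories are treated by Feng and Liu \cite{FL26}. Finiteness is an input of these constructions. When a functional is given by a formula, and no category is known in advance, (CF) has to be proved. Liu studied the case $n=3$ by skein relations and suggested that cobordism theory should govern the general case. Non-intersecting surfaces are considered further in \cite{NI26}.

Our answer shows why explicit lists of morphisms cannot be expected in general. For $t=2$ and $k\leq n-2$, the number of classes of $k$-morphisms with empty boundary is $m(m+1)/2$, where $m$ is the order of the stable homotopy group $\pi_k^s(\RPi)$. By the Kahn--Priddy theorem \cite{KP72}, for $k>0$ this group maps onto the 2-primary part of the $k$-th stable homotopy group of spheres.

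In \S\ref{Sec: Hypersurfaces} we recall the cobordism theory of immersed hypersurfaces, due to Wells, Vogel, and Koschorke--Sanderson \cite{Wel66,Vog74,KS78}.

In \S\ref{Sec: RP} we prove an index theorem, Theorem \ref{Thm: index}: (RP) holds iff $t$ is an integer. For $n\geq 3$ this restriction is already forced by embedded hypersurfaces, so neither the continuous series nor the irrational values of Jones survive. We then compute all vector spaces of the theory. The algebra behind this section is that of the partition algebra of Jones and Martin \cite{Jon94,Mar94}; compare \cite{Del07,FLS07}.

In \S\ref{Sec: CF} we classify the indecomposable $k$-morphisms for every $k$ and every boundary in Theorem \ref{Thm: morphisms}, and deduce (CF).

In \S\ref{Sec: TQFT} we compute the TQFT in Theorem \ref{Thm: partition function}. It is a finite homotopy theory in the sense of Quinn \cite{Qui95,FMP23}, whose target is built from a Postnikov section of $\Omega^\infty\Sigma^\infty\RPi$. The proof combines an induction over handles, as in \cite{Wal21,Liu24}, with the counting of homomorphisms introduced by Lov\'asz \cite{Lov67}.

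In \S\ref{Sec: Examples} we determine what these theories can see. One purpose of the Ising type theory in \cite{Liu24} was an invariant of 2-knots. For 2-knots in $S^4$, Corollary \ref{Cor: knots} shows that this invariant is trivial, and Theorem \ref{Thm: detection} shows that larger values of $t$ give non-trivial ones.

The results have two limits. They concern this series and do not classify all functionals with (RP), (HI) and (CF). Also, the partition functions turn out to be homotopy invariants, so they do not detect exotic structures.

\section{Hypersurfaces and Cobordism}\label{Sec: Hypersurfaces}

Manifolds are compact and piecewise linear (PL), and $n\geq 2$.

\subsection{Hypersurfaces}

\begin{definition}
A hypersurface in an $m$-manifold $W$ is a PL map $H\to W$ from an $(m-1)$-manifold, with the following local form. Near each point of $W$, in some chart $\R^m$, it is the disjoint union of the inclusions of some coordinate hyperplanes. Near $\partial W$ it is the product of a hypersurface in $\partial W$ with an interval.
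\end{definition}

The manifold $H$ may be empty or non-orientable. Components and Euler numbers always refer to the source $H$, and $\partial H$ is a hypersurface in $\partial W$.

The number of sheets through a point stratifies $W$. This stratification determines $H$, because opposite half-sheets continue each other. The stratified manifolds obtained in this way are those with the local shapes of \cite[Conjecture 1]{Liu24}, and all label spaces are one-dimensional. A component may cross itself. This cannot be excluded by a local condition, and it occurs when two discs containing crossings are glued together.

\begin{definition}
Hypersurfaces $H_-,H_+$ in $W$ with the same boundary $C$ are cobordant, if some hypersurface in $W\times D^1$ has boundary $H_-\times\{-1\}\cup C\times D^1\cup H_+\times\{1\}$.
\end{definition}

We use PL transversality \cite{Wil66,BRS76} in the following standard form, which we call \emph{general position}. Suppose a proper, locally flat immersion of codimension one is a hypersurface near $\partial W$. Then a small regular homotopy, fixed near $\partial W$, makes it a hypersurface. We apply this to unions of hypersurfaces, to their images under covering maps, and to traces of regular homotopies. In particular, regularly homotopic hypersurfaces are cobordant.

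\begin{lemma}\label{Lem: tubes}
Suppose $W$ is connected and $\dim W\geq 3$. Every hypersurface $H$ in $W$ is cobordant to a non-empty connected hypersurface $H'$ such that $\pi_1(H')\to\pi_1(W)$ is onto.
\end{lemma}

\begin{proof}
Adding a small sphere, we may assume $H\neq\emptyset$. Take an embedded arc in the interior of $W$ which is transversal to $H$ and ends at two simple points of $H$. Remove small discs around its ends and insert a thin tube along the arc. The tube may cross other sheets. The trace of this surgery, put in general position, is a cobordism. Since $\dim H\geq2$, removing the discs disconnects nothing. Finitely many such tubes make $H$ connected. One further tube for each generator of $\pi_1(W)$ gives the surjectivity.
\end{proof}

\subsection{Classifying Maps}

Let $Q=\Omega^\infty\Sigma^\infty\RPi$. We regard $\RPi$ as the Thom space of the universal line bundle. As a model of $Q$ we take the space of finite subsets of $\R^\infty$ with labels in this Thom space, where a point disappears when its label reaches the base point \cite{Seg73}.

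A hypersurface $H\to W$ extends to an immersion of its normal interval bundle $\nu$. Choose an embedding of $\nu$ in $W\times\R^\infty$ over $W$, and a bundle map from $\nu$ to the universal interval bundle. The \emph{classifying map} $c_H:W\to Q$ sends $x$ to the labelled set of points of $\nu$ above $x$.

Choices made for $\partial H$ extend to $H$, and classifying maps glue along boundaries. If $H\to W$ lifts to a finite cover of $W$, then the choices for $H$ serve for the lift as well. The empty hypersurface has the constant classifying map.

\begin{theorem}[\cite{Wel66,Vog74,KS78}]\label{Thm: PT}
Fix a hypersurface $C$ in $\partial W$ and a classifying map $c_C$. Then $H\mapsto c_H$ is a bijection from the cobordism classes of hypersurfaces in $W$ with boundary $C$ to the homotopy classes, relative to $\partial W$, of maps $W\to Q$ extending $c_C$.
\end{theorem}

This is usually stated for smooth immersions, and the proof in \cite{KS78} applies to our PL setting. A map to $Q$ amounts to a manifold $U$, a local homeomorphism $U\to W$, and a section of a real line bundle on $U$. The inverse bijection takes the transversal zero set of this section. The argument needs only normal bundles and transversality. In codimension one these are supplied by the PL collaring theorem \cite{RS72} and by \cite{Wil66,BRS76}. General position then replaces immersions by hypersurfaces.

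\begin{lemma}\label{Lem: Serre}
The group $I_k:=\pi_k(Q)=\pi_k^s(\RPi)$ is a finite 2-group for every $k$.
\end{lemma}

\begin{proof}
The groups $\pi_j^s$ are finitely generated \cite{Ser53}, and each $\tilde H_i(\RPi;\Z)$ is $0$ or $\Z/2$. So every term $\tilde H_i(\RPi;\pi_j^s)$ of the Atiyah--Hirzebruch spectral sequence is a finite 2-group. Only finitely many terms have $i+j=k$.
\end{proof}

\section{Reflection Positivity}\label{Sec: RP}

\subsection{The Index Theorem}

\begin{definition}
For real numbers $t,a>0$ and a hypersurface $H$ in $S^n$, put $Z(H)=Z_{t,a}(H)=t^{\#H}a^{\chi(H)}$.
\end{definition}

Property (HI) is clear. For a hypersurface $C$ in $S^{n-1}$, let $V_C$ be the complex vector space spanned by the hypersurfaces in $D^n$ with boundary $C$. It has the Hermitian form
\[
\langle H,H'\rangle=Z(\theta H\cup H'),
\]
where $\theta$ is the reflection in the equator. Property (RP) says that these forms are positive semi-definite. The quotient of $V_C$ by the null vectors is denoted $\tilde V_C$.

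\begin{definition}
Suppose $t$ is an integer. A coloring of a hypersurface $H$ is a map from its set of components to $\{1,\dots,t\}$. We write $\Col(H)$ for the set of colorings, and $H_i$ for the part of color $i$. For $H\in V_C$, put
\[
v(H)=a^{\chi(H)-\chi(C)/2}\sum_{c\in\Col(H)}e_{c|_C}\ \in\ \C^{\Col(C)},
\]
where the vectors $e_c$ are the standard orthonormal basis.
\end{definition}

\begin{theorem}\label{Thm: index}
The functional $Z_{t,a}$ is reflection positive iff $t$ is an integer. If $n\geq 3$ and $t$ is not an integer, then its restriction to embedded hypersurfaces is not reflection positive either.
\end{theorem}

\begin{proof}
Suppose $t$ is an integer. A coloring of $\theta H\cup H'$ is a pair of colorings of $H$ and $H'$ which agree on $C$. Moreover $\chi(\theta H\cup H')=\chi(H)+\chi(H')-\chi(C)$. Hence
\begin{equation}\label{Equ: isometry}
\langle H,H'\rangle=\langle v(H),v(H')\rangle,
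\end{equation}
and (RP) follows.

Now let $t$ be arbitrary and $n\geq3$. Let $C$ be the boundary of $m$ disjoint $(n-1)$-discs in $S^{n-1}$, and let $P$ be a partition of these discs. Push the discs into $D^n$, and join those in each block of $P$ by tubes. Since $n\geq 3$, all tubes can be taken disjoint. We obtain an embedded hypersurface $H_P$ with one component for each block. Put $x_P=a^{\chi(C)/2-\chi(H_P)}H_P$. Then $\langle x_P,x_{P'}\rangle=t^{|P\vee P'|}$.

Let $x=\sum_P\mu(\hat 0,P)x_P$, where $\mu$ is the M\"obius function of the lattice of partitions. When $t$ is an integer, $v(x_P)$ is the sum of the $e_c$ with $c$ constant on the blocks of $P$. So $v(x)$ is the sum of the $e_c$ with $c$ injective, and
\[
\langle x,x\rangle=t(t-1)\cdots(t-m+1).
\]
Both sides are polynomials in $t$, so this holds for all $t$. If $t$ is not an integer and $m=\lceil t\rceil+1$, exactly one factor is negative.

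For $n=2$, let $H_\sigma$ consist of $m$ arcs realizing a permutation $\sigma$, and let $x=\sum_\sigma\operatorname{sgn}(\sigma)H_\sigma$. Then $\langle x,x\rangle=m!\,t(t-1)\cdots(t-m+1)$, and we conclude in the same way.
\end{proof}

From now on $t$ is a positive integer, and $S_t$ acts by permuting the colors.

\subsection{The Vector Spaces}

\begin{definition}
A coloring of a hypersurface $C$ in $S^{n-1}$ is admissible, if each $C_i$ is the boundary of a hypersurface in $D^n$.
\end{definition}

\begin{theorem}\label{Thm: vector spaces}
For $n\geq3$, the map $v$ is an isometry from $\tilde V_C$ onto the space of $S_t$-invariant vectors in $\C^{\Col(C)}$ supported on admissible colorings.
\end{theorem}

\begin{proof}
By (\ref{Equ: isometry}), $v$ is an isometry on $\tilde V_C$. Each $v(H)$ is invariant. It is supported on admissible colorings, because a coloring of $H$ gives $C_i=\partial H_i$. It remains to prove surjectivity.

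Call a partition $P$ of the components of $C$ admissible, if the union of the components in each block bounds a hypersurface. By general position, every coarsening of an admissible partition is admissible. Let $u_P$ be the sum of the $e_c$ for which the non-empty color classes of $c$ are exactly the blocks of $P$. The non-zero $u_P$ with $P$ admissible form a basis of the target space.

Let $P$ be admissible. By Lemma \ref{Lem: tubes}, each block bounds a connected hypersurface. Their union in general position is a hypersurface $H_P$, and $v(H_P)$ is a positive multiple of $\sum_{P'\geq P}u_{P'}$. By induction on the number of blocks, $u_P$ lies in the image of $v$.
\end{proof}

\section{Complete Finiteness}\label{Sec: CF}

\subsection{Morphisms}

We recall the definitions of \cite[\S5]{Liu24} for our local shapes.

Let $\Sigma_\pm$ be hypersurfaces in $D^{n-1}$ with the same boundary $\cS$. Write $\Hom(\Sigma_-,\Sigma_+)$ for $\tilde V_C$, where $C=\Sigma_-\cup\cS\times D^1\cup\Sigma_+$. Stacking along the last coordinate composes these spaces. For a hypersurface $\Sigma$ in $D^k$, $0\leq k\leq n-1$, we obtain the algebra
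\[
A(\Sigma)=\Hom(\Sigma\times D^{n-k-1},\Sigma\times D^{n-k-1}).
\]
A minimal idempotent of $A(\Sigma)$ is an \emph{indecomposable $k$-morphism} of type $\Sigma$. Its boundary is $\partial\Sigma$.

Let $\alpha_\pm$ be indecomposable $k$-morphisms of types $\Sigma_\pm$ with the same boundary. They are \emph{equivalent} if they have a non-zero bimodule.
\begin{itemize}
\item For $k=n-1$, this means that $\alpha_+x\alpha_-\neq0$ for some $x\in\Hom(\Sigma_-,\Sigma_+)$.
\item For $k\leq n-2$, it means that $P(\alpha_-)P(\alpha_+)\neq0$ in $A(\Gamma)$ for some cobordism $\Gamma$ from $\Sigma_-$ to $\Sigma_+$. Here $P(\alpha_\pm)$ is the cylinder $\Gamma\times D^{n-k-1}$ with $\alpha_\pm$ inserted in a collar of $\Sigma_\pm\times D^{n-k-1}$.
\end{itemize}
This Morita equivalence agrees with annular equivalence \cite[\S5.3]{Liu24}. Property (CF) says that every $\tilde V_C$ is finite dimensional, and that for each $k\leq n-1$ and each boundary there are finitely many classes of indecomposable $k$-morphisms.

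\begin{definition}
Let $\cS$ be a hypersurface in $S^{k-1}$. An element of $\Omega_k(\cS)$ is a coloring of $\cS$ together with, for each color $i$, a cobordism class of hypersurfaces in $D^k$ with boundary $\cS_i$.
\end{definition}

Every colored hypersurface in $D^k$ with boundary $\cS$ has a class in $\Omega_k(\cS)$. By general position, every class occurs, and two colored hypersurfaces have the same class iff they are joined by a colored cobordism.

\begin{lemma}\label{Lem: finite}
The set $\Omega_k(\cS)$ is finite, and $\Omega_k(\emptyset)=(I_k)^t$.
\end{lemma}

\begin{proof}
The extensions over $D^k$ of a map $S^{k-1}\to Q$, up to relative homotopy, form either the empty set or a torsor over $\pi_k(Q)$. Apply Theorem \ref{Thm: PT} and Lemma \ref{Lem: Serre}.
\end{proof}

Let $\Sigma$ be a hypersurface in $D^{n-1}$ with boundary $\cS$. Define an $S_t$-equivariant vector bundle $\mathcal V(\Sigma)$ on the finite set $\Omega_{n-1}(\cS)$ as follows. Its fiber at $x$ has as a basis the colorings of $\Sigma$ of class $x$.

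\begin{proposition}\label{Prop: matrices}
For $n\geq3$, there are isomorphisms
\[
M:\Hom(\Sigma_-,\Sigma_+)\to\Hom_{S_t}(\mathcal V(\Sigma_-),\mathcal V(\Sigma_+))
\]
which preserve composition. For $k\leq n-2$ and $\Sigma$ in $D^k$, they identify $A(\Sigma)$ with the algebra of $S_t$-invariant functions on $\Col(\Sigma)$.
\end{proposition}

\begin{proof}
For a hypersurface $H$ from $\Sigma_-$ to $\Sigma_+$, define the matrix
\[
M(H)_{c_+,c_-}=a^{\chi(H)-(\chi(\Sigma_-)+\chi(\Sigma_+))/2}\,
\bigl|\{c\in\Col(H):c|_{\Sigma_\pm}=c_\pm\}\bigr|.
\]
Colorings glue and Euler numbers are additive, so $M$ preserves composition.

A coloring of $C=\partial H$ is a pair $(c_-,c_+)$ which agrees on $\cS$. It is admissible iff $c_-$ and $c_+$ have the same class in $\Omega_{n-1}(\cS)$. With this identification, $M$ is $v$ multiplied by a constant which depends only on $C$. The first claim now follows from Theorem \ref{Thm: vector spaces}.

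If $k\leq n-2$, every component of $\Sigma\times D^{n-k-1}$ meets the boundary. A coloring is then determined by its class, so all the matrices are diagonal. This gives the second claim.
\end{proof}

\begin{theorem}\label{Thm: morphisms}
Let $n\geq 3$, and let $\cS$ be a hypersurface in $S^{k-1}$. The classes of indecomposable $k$-morphisms with boundary $\cS$ are in bijection with
\begin{enumerate}
\item the $S_t$-orbits in $\Omega_k(\cS)$, if $k\leq n-2$;
\item the pairs consisting of an $S_t$-orbit in $\Omega_{k}(\cS)$ and an irreducible representation of its stabilizer, if $k=n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{Prop: matrices}, an indecomposable $k$-morphism of type $\Sigma$ is the indicator function of an $S_t$-orbit in $\Col(\Sigma)$. It determines an orbit in $\Omega_k(\cS)$, and every orbit occurs.

Let $\Gamma$ be a cobordism from $\Sigma_-$ to $\Sigma_+$. Insert a hypersurface $H$, representing an element of $A(\Sigma_-)$, into the collar of $\Gamma\times D^{n-k-1}$. A coloring of the result consists of a coloring $c$ of $\Gamma$ and a coloring of $H$ with boundary colors $c|_{\Sigma_-}$. The insertion changes the Euler number by $\chi(H)-\chi(\Sigma_-)$. By linearity, and by the same argument for $\Sigma_+$, the matrix $M(P(\alpha_\pm))$ is diagonal with entries $\alpha_\pm(c|_{\Sigma_\pm})$.

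Therefore $P(\alpha_-)P(\alpha_+)\neq0$ iff some coloring of $\Gamma$ restricts into the two given orbits. Such a colored cobordism exists iff $\alpha_-$ and $\alpha_+$ determine the same orbit in $\Omega_k(\cS)$.

(2) By Proposition \ref{Prop: matrices}, an indecomposable $(n-1)$-morphism of type $\Sigma$ is a projection onto an irreducible summand of $\mathcal V(\Sigma)$. Two of them are equivalent iff the summands are isomorphic. Irreducible equivariant bundles are classified by the pairs in the statement, so we only have to show that all of them occur.

Represent $x\in\Omega_{n-1}(\cS)$ by a colored hypersurface, and add $t$ small spheres of different colors. The class is still $x$, and the new coloring has trivial stabilizer in $S_t$. So the fiber at $x$ of the new bundle contains the regular representation of the stabilizer of $x$.
\end{proof}

\subsection{The Conjecture}

\begin{theorem}\label{Thm: CF}
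Let $t$ be a positive integer and $a>0$. For $n\geq 3$, the functional $Z_{t,a}$ satisfies (RP), (HI) and (CF). For $n=2$ and $t\geq2$, it satisfies (RP) and (HI), but not (CF). In particular, \cite[Conjecture 1]{Liu24} is true for all $n\geq3$ and false for $n=2$.
\end{theorem}

\begin{proof}
Property (RP) is Theorem \ref{Thm: index}. For $n\geq3$, (CF) follows from Theorem \ref{Thm: vector spaces}, Theorem \ref{Thm: morphisms} and Lemma \ref{Lem: finite}.

For $n=2$, a hypersurface in $D^2$ consists of arcs and closed curves. Up to a positive scalar, $v(H)$ is the $O(t)$-invariant tensor in a power of $\C^t$ defined by the pairing of the end points. These tensors span all invariants \cite{Bra37}. So the classes of indecomposable 1-morphisms correspond to the irreducible representations of $O(t)$ in the tensor powers of $\C^t$. For $t\geq2$ there are infinitely many.
\end{proof}

\section{The Alterfold TQFT}\label{Sec: TQFT}

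In this section $n\geq3$. By Theorem \ref{Thm: CF} and \cite[\S6]{Liu24}, $Z$ extends to a unitary $n+1$ alterfold TQFT. We take the normalization $\zeta=1$. The partition function does not depend on the $A$-colored region, so it is a function $Z(B,H)$ of an oriented $(n+1)$-manifold $B$ and a hypersurface $H$ in $\partial B$.

We use two of its properties, proved in \cite[\S6.2, \S6.3]{Liu24}. To state the second, let $F$ be an $n$-manifold and $\cS$ a hypersurface in $\partial F$. A \emph{bulk vector} with time boundary $(F,\cS)$ is a pair $(B_0,H_0)$, where $F\subseteq\partial B_0$ and $H_0$ is a hypersurface in the rest of $\partial B_0$ with boundary $\cS$. Two bulk vectors are paired by gluing along $F$ and applying $Z$. A hypersurface $G$ in $F$ with boundary $\cS$ gives a \emph{boundary vector}, namely the collar $F\times[0,1]$ with $G$ on its far side.
\begin{enumerate}
\item[(Z1)] $Z$ is invariant under homeomorphisms, it is multiplicative under disjoint union, and $Z(D^{n+1},H)=Z(H)$.
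\item[(Z2)] Modulo null vectors, the boundary vectors span all bulk vectors.
\end{enumerate}

\subsection{Fields}

A space $A$ is \emph{$\pi$-finite}, if it has finitely many components, each with finitely many non-zero homotopy groups, all of them finite. Its homotopy cardinality is
\[
\|A\|=\sum_{x\in\pi_0A}\ \prod_{j\geq1}|\pi_j(A,x)|^{(-1)^j}.
\]
By the long exact sequence of a fibration, for any map $A\to A'$ of such spaces, $\|A\|$ is the sum over the components of $A'$ of the cardinality of the component times that of the homotopy fiber; see \cite{Qui95,FMP23}.

Let $Y$ be the Postnikov section of $Q$ with $\pi_jY=I_j$ for $j\leq n-1$ and $\pi_jY=0$ for $j\geq n$. It is $\pi$-finite by Lemma \ref{Lem: Serre}. We also write $c_H$ for the composite of a classifying map with $Q\to Y$.

\begin{definition}
Let $N\subseteq\partial W$ be a submanifold of codimension zero, and $H$ a hypersurface in $N$. A field on $(W,H)$ consists of
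\begin{enumerate}
\item a $t$-sheeted cover $p:\tilde W\to W$;
\item a lift $\tilde H$ of the map $H\to N$ to $p^{-1}(N)$;
\item a map $\tilde W\to Y$ which equals $c_{\tilde H}$ on $p^{-1}(N)$.
\end{enumerate}
The space $\fF(W,H)$ of fields is the homotopy quotient of these data by isomorphisms of covers. It is $\pi$-finite.
\end{definition}

Take $N=\partial B$, and define
\[
Z'(B,H)=(t!)^{\chi(B)}a^{\chi(H)}\,\|\fF(B,H)\|.
\]
By Theorem \ref{Thm: PT}, this is independent of the choices made for $c_H$.

\begin{lemma}\label{Lem: ball}
The function $Z'$ satisfies (Z1).
\end{lemma}

\begin{proof}
Invariance and multiplicativity are clear. On $D^{n+1}$ the cover is trivial and has $t!$ automorphisms. The lifts of $H$ are its $t^{\#H}$ colorings. The space of extensions of a map $S^n\to Y$ over the ball is contractible, since $\pi_jY=0$ for $j\geq n$. So $\|\fF(D^{n+1},H)\|=t^{\#H}/t!$.
\end{proof}

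Fix $(F,\cS)$, and let $\Phi=\pi_0\fF(F,\cS)$. For a $\pi$-finite space $A$ over $\fF(F,\cS)$, let $[A]\in\C^\Phi$ be the vector whose entry at $\varphi$ is the cardinality of the part of $A$ above $\varphi$.

We have two sources of such spaces. A bulk vector $(B_0,H_0)$ gives the space $\fF(B_0,H_0)$, with the restriction map to $\fF(F,\cS)$. A hypersurface $G$ in $F$ with boundary $\cS$ gives the groupoid $\fL(G)$ of pairs $(q,\tilde G)$, where $q$ is a $t$-sheeted cover of $F$ and $\tilde G$ is a lift of $G$. It maps to $\fF(F,\cS)$ by $(q,\tilde G)\mapsto(q,\partial\tilde G,c_{\tilde G})$.

Covers, lifts and maps can be glued along $F$. So we have homotopy pullbacks
\begin{align*}
\fF(B_0\cup_FB_1,H_0\cup H_1)&\simeq\fF(B_0,H_0)\times_{\fF(F,\cS)}\fF(B_1,H_1),\\
\fF(B_0,H_0\cup G)&\simeq\fF(B_0,H_0)\times_{\fF(F,\cS)}\fL(G).
\end{align*}
Let $w_\varphi$ be the cardinality of the homotopy fiber of $\fF(B_0,H_0)$ over $\varphi$. Projecting a pullback to its second factor gives
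\begin{equation}\label{Equ: linear}
\|\fF(B_0,H_0)\times_{\fF(F,\cS)}A\|=\sum_{\varphi\in\Phi}w_\varphi\,[A](\varphi).
\end{equation}

The next proposition says that hypersurfaces separate all fields. This is where the degree of the Postnikov section is used.

\begin{proposition}\label{Prop: spanning}
The vectors $[\fL(G)]$ span $\C^\Phi$.
\end{proposition}

\begin{proof}
Taking tensor products, we may assume that $F$ is connected. For a $t$-sheeted cover $q:\tilde F\to F$ and a lift $\tilde G$, let $\delta(q,\tilde G)\in\C^\Phi$ be the basis vector of the field $(q,\partial\tilde G,c_{\tilde G})$. It depends only on $q$ and the cobordism class of $\tilde G$ in $\tilde F$. We have
\[
[\fL(G)]=\sum_{q}\frac1{|\Aut q|}\sum_{\tilde G}\delta(q,\tilde G),
\]
where $q$ runs over isomorphism classes.

Consider pairs $(E,G)$, where $E\to F$ is a finite cover of any degree, and $G$ is a hypersurface in $E$ which projects to a hypersurface in $F$ with boundary $\cS$. Put
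\[
\hom(E,G)=\sum_q\frac1{|\Aut q|}\sum_{g:E\to\tilde F}\delta(q,gG),
\]
summing over maps of covers $g$. Define $\inj(E,G)$ in the same way, using only injective $g$.

\emph{Step 1: $\hom(E,G)$ is of the form $[\fL(G')]$.} Apply Lemma \ref{Lem: tubes} in each component of $E$, and put the projection to $F$ in general position. We obtain $G'$, cobordant to $G$, which has one component in each component of $E$, surjecting on its fundamental group. A map $g$ carries the cobordism to a cobordism from $gG$ to $gG'$, after general position. Thus $\hom(E,G)=\hom(E,G')$. By the lifting criterion for covers, $g\mapsto gG'$ is a bijection from maps of covers $E\to\tilde F$ to lifts of $G'\to F$. So $\hom(E,G')=[\fL(G')]$.

\emph{Step 2: $\inj(E,G)$ lies in the span.} Every $g$ factors uniquely as a quotient map of covers $r:E\to E'$ followed by an injection. Hence
\[
\hom(E,G)=\sum_{r:E\to E'}\inj(E',rG).
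\]
One term is $\inj(E,G)$, and in all other terms $E'$ has smaller degree. The claim follows by induction on the degree.

\emph{Step 3.} If $E=\tilde F$ has degree $t$, then every injection is an isomorphism, so $\inj(\tilde F,G)=\delta(q,G)$. Every basis vector has this form. Indeed, let $(q,\tilde\cS,f)$ be a field. The homotopy fiber of $Q\to Y$ is $(n-1)$-connected and $\dim\tilde F=n$, so $f$ lifts to $Q$ relative to the boundary. By Theorem \ref{Thm: PT}, the lift classifies a hypersurface in $\tilde F$ with boundary $\tilde\cS$. Finally we put its projection in general position.
\end{proof}

\subsection{The Partition Function}

\begin{theorem}\label{Thm: partition function}
For every oriented $(n+1)$-manifold $B$ and every hypersurface $H$ in $\partial B$, the alterfold partition function of $Z_{t,a}$ is
\[
Z(B,H)=(t!)^{\chi(B)}a^{\chi(H)}\,\|\fF(B,H)\|.
\]
In particular, let $X=Y^t\times_{S_t}ES_t$. For a closed $(n+1)$-manifold $M$ we have
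\[
Z(M)=(t!)^{\chi(M)}\|\Map(M,X)\|.
\]
\end{theorem}

\begin{proof}
Every $B$ has a handle decomposition with the handles attached in order of index \cite{RS72}. We prove $Z=Z'$ by induction on the largest index $j$, and then on the number of $j$-handles. The case $j=0$ is Lemma \ref{Lem: ball}.

Let $j\geq1$ and $B=B_0\cup_Fh$, where $h$ is the last $j$-handle and $F=S^{j-1}\times D^{n+1-j}$. After an isotopy, $H$ meets $\partial F$ transversely in a hypersurface $\cS$, which cuts $H$ into $H_0\subset\partial B_0$ and $H_h\subset\partial h$.

By Proposition \ref{Prop: spanning}, $[\fF(h,H_h)]=\sum_i\lambda_i'[\fL(G_i)]$ for some hypersurfaces $G_i$ in $F$. Put
\[
\lambda_i=\lambda_i'\,(t!)^{\chi(h)-\chi(F)}a^{\chi(H_h)-\chi(G_i)}.
\]
By (\ref{Equ: linear}), for \emph{every} bulk vector $(B_1,H_1)$ which can be glued to $h$ along $(F,\cS)$,
\begin{equation}\label{Equ: handle}
Z'(B_1\cup_Fh,H_1\cup H_h)=\sum_i\lambda_i\,Z'(B_1,H_1\cup G_i).
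\end{equation}

Suppose first that $(B_1,H_1)$ is a boundary vector. Then $B_1\cup_Fh$ is a ball, and $B_1\cong S^{j-1}\times D^{n+2-j}$ is built from handles of index at most $j-1$. By induction, $Z'$ can be replaced by $Z$ on both sides of (\ref{Equ: handle}). So the difference between $(h,H_h)$ and the combination $\sum_i\lambda_iG_i$ of boundary vectors pairs to zero with all boundary vectors. By (Z2), it is a null vector. Thus (\ref{Equ: handle}) holds for $Z$ and for every $(B_1,H_1)$.

Now take $(B_1,H_1)=(B_0,H_0)$. As $B_0$ has fewer $j$-handles,
\[
Z(B,H)=\sum_i\lambda_iZ(B_0,H_0\cup G_i)=\sum_i\lambda_iZ'(B_0,H_0\cup G_i)=Z'(B,H).
\]
This completes the induction. For closed $M$, a $t$-sheeted cover together with a map from its total space to $Y$ is the same as a map $M\to X$.
\end{proof}

\section{Examples and Knots}\label{Sec: Examples}

\subsection{The Categories of Ising Type}

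Take $t=2$ and $m=|I_k|$. By Theorem \ref{Thm: morphisms}, the number of classes of $k$-morphisms with empty boundary is $m(m+1)/2$ for $k\leq n-2$, and $m(m+3)/2$ for $k=n-1$. The groups $I_k$ in the following table are from \cite{Liul63}.
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
I_k&\Z/2&\Z/2&\Z/8&\Z/2&0&\Z/2&\Z/16\oplus\Z/2\\
n\geq k+2&3&3&36&3&1&3&528\\
n=k+1&&5&44&5&2&5&560
\end{array}
\]
The three 1-morphisms are the morphisms $1,\tau,g$ found by Liu for $n=3$. They correspond to the orbits of $(0,0)$, $(1,0)$ and $(1,1)$ in $(\Z/2)^2$.

\begin{remark}
For $n=3$ we find five classes of 2-morphisms with empty boundary, while \cite[\S9]{Liu24} lists two. There the curves in a disc are first made embedded. This is impossible for a figure-eight, since a curve which bounds a hypersurface has an even number of double points. The two listed classes are those over $(0,0)\in\Omega_2(\emptyset)$. Our proofs do not use that list or the 20j-symbols derived from it.
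\end{remark}

\subsection{Homological Invariance}

\begin{theorem}\label{Thm: homology}
Let $n\geq3$. Suppose $f:B\to B'$ restricts to a homeomorphism of the boundaries which carries $H$ to $H'$. If $f$ is a homotopy equivalence, then $Z(B,H)=Z(B',H')$. For $t\leq2$, it suffices that $f$ induces an isomorphism on homology with coefficients in $\F_2$.
\end{theorem}

\begin{proof}
In both cases $\chi(B)=\chi(B')$. By Theorem \ref{Thm: partition function}, it is enough to show that $f$ induces a weak equivalence of the spaces of fields. This is clear in the first case.

In the second case, $f$ induces an equivalence of the groupoids of $t$-sheeted covers, since double covers and their automorphisms are given by $H^1(\,\cdot\,;\F_2)$ and $H^0(\,\cdot\,;\F_2)$. The lifts of $H$ and $H'$ correspond. By the transfer sequence and the five lemma, the induced map of covers is an isomorphism on $\F_2$-cohomology, also relative to the boundary.

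The space $Y$ is a loop space with finitely many homotopy groups, all finite 2-groups. So it is a finite tower of principal fibrations with fibers $K(\Z/2,j)$. By induction on this tower, $f$ induces a weak equivalence of the spaces of maps to $Y$ with prescribed boundary values.
\end{proof}

By a knot we mean a PL embedding $S^{n-1}\times D^2\to S^{n+1}$. Its exterior $E$ has boundary $S^{n-1}\times S^1$. The exterior of the unknot is $D^n\times S^1$.

\begin{corollary}\label{Cor: knots}
Let $n\geq3$ and $t=2$. For every knot and every hypersurface $H$ in $S^{n-1}\times S^1$, we have $Z(E,H)=Z(D^n\times S^1,H)$.
\end{corollary}

\begin{proof}
By Alexander duality, $E$ has the homology of a circle, generated by the meridian. So the projection $\partial E\to S^1$ extends over $E$. The projection $\partial E\to S^{n-1}\subset D^n$ extends because $D^n$ is contractible. Together they give a map $E\to D^n\times S^1$ which is the identity on the boundary and an isomorphism on homology. Apply Theorem \ref{Thm: homology}.
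\end{proof}

\subsection{Dimension 3+1}

Let $n=3$, and write $Z_t$ for the partition function of $Z_{t,a}$.

\begin{theorem}\label{Thm: detection}
For every oriented 4-manifold $B$,
\[
Z_t(B,\emptyset)=(t!)^{\chi(B)}\sum_{p:\tilde B\to B}\frac{|H_2(\tilde B;\F_2)|}{|\Aut p|},
\]
where $p$ runs over the isomorphism classes of $t$-sheeted covers. For the unknot, $Z_t(E,\emptyset)=1$ for all $t$. If the group of a 2-knot has a non-cyclic quotient of finite order $d$, then $Z_d(E,\emptyset)>1$.
\end{theorem}

\begin{proof}
Here $\pi_1Y=\pi_2Y=\Z/2$, and $\RPi\to Y$ is an isomorphism on $\pi_1$. Multiplying this map with the inclusion of the universal cover of $Y$ gives $Y\simeq K(\Z/2,1)\times K(\Z/2,2)$.

Put $h_i=|H^i(\tilde B,\partial\tilde B;\F_2)|$. The space of maps $\tilde B\to Y$ which are constant on the boundary has cardinality
\[
\frac{h_1}{h_0}\cdot\frac{h_2h_0}{h_1}=h_2=|H_2(\tilde B;\F_2)|.
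\]
The formula now follows from Theorem \ref{Thm: partition function}.

A knot exterior has $\chi(E)=0$. Let $\pi=\pi_1(E)$, and let $E_\Lambda$ be the cover of $E$ corresponding to a subgroup $\Lambda$ of finite index. Splitting covers into components, and putting $Z_0=1$, we get
\[
\sum_{t\geq0}Z_t(E,\emptyset)\,x^t=\exp\sum_{\Lambda}\frac{|H_2(E_\Lambda;\F_2)|}{[\pi:\Lambda]}\,x^{[\pi:\Lambda]}.
\]
For the unknot, the exponent is $\sum_{m\geq1}x^m/m$, so the series is $1/(1-x)$. For any knot, the kernel of $\pi\to\Z\to\Z/m$ contributes at least $x^m/m$ to the exponent. The kernel of a non-cyclic quotient of order $d$ is a second subgroup of index $d$. So $Z_d(E,\emptyset)\geq1+1/d$.
\end{proof}

For example, the group of the spun trefoil maps onto $S_3$, so it has at least four subgroups of index 3. The same series gives $Z_3(E,\emptyset)\geq2$. This knot is invisible for $t=2$, and it is detected by the next member of the series.

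\subsection{A Question}

Let $T$ be a unitary TQFT on unoriented $(n-1)$-manifolds. Applying $T$ to the source of a hypersurface gives a functional on $S^n$ with (RP) and (HI). We have treated the case in which $T$ is the sum of $t$ copies of the Euler theory $a^\chi$. Our proof of (CF) uses the colorings, and we have not been able to extend it beyond this case.

\begin{question}
Is this functional complete finite, whenever $n\geq3$ and $T(S^{n-2})$ is one-dimensional?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ati88} M. Atiyah, Topological quantum field theories, Publ. Math. IH\'ES 68 (1988).
\bibitem{Bra37} R. Brauer, On algebras which are connected with the semisimple continuous groups, Ann. of Math. 38 (1937).
\bibitem{BRS76} S. Buoncristiano, C. Rourke and B. Sanderson, A Geometric Approach to Homology Theory, LMS Lecture Note Series 18, 1976.
\bibitem{Del07} P. Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in Algebraic Groups and Homogeneous Spaces, Tata Institute, 2007.
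\bibitem{FMP23} J. Faria Martins and T. Porter, A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids, arXiv:2301.02491.
\bibitem{FL26} Z. Feng and Z. Liu, $G$-equivariant alterfold TQFT in any dimension, arXiv:2610.40041.
\bibitem{FLS07} M. Freedman, L. Lov\'asz and A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, J. Amer. Math. Soc. 20 (2007).
\bibitem{NI26} A graph-relative state-sum TQFT from nonintersecting surfaces, preprint, arXiv:2612.20827.
\bibitem{Jon83} V. Jones, Index for subfactors, Invent. Math. 72 (1983).
\bibitem{Jon94} V. Jones, The Potts model and the symmetric group, in Subfactors (Kyuzeso, 1993), World Scientific, 1994.
\bibitem{Jon21} V. Jones, Planar algebras, I, New Zealand J. Math. 52 (2021).
\bibitem{KP72} D. Kahn and S. Priddy, Applications of the transfer to stable homotopy theory, Bull. Amer. Math. Soc. 78 (1972).
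\bibitem{KS78} U. Koschorke and B. Sanderson, Self-intersections and higher Hopf invariants, Topology 17 (1978).
\bibitem{Liu24} Z. Liu, Functional integral construction of topological quantum field theory, arXiv:2409.17103.
\bibitem{Liul63} A. Liulevicius, A theorem in homological algebra and stable homotopy of projective spaces, Trans. Amer. Math. Soc. 109 (1963).
\bibitem{Lov67} L. Lov\'asz, Operations with structures, Acta Math. Acad. Sci. Hungar. 18 (1967).
\bibitem{Mar94} P. Martin, Temperley--Lieb algebras for non-planar statistical mechanics: the partition algebra construction, J. Knot Theory Ramifications 3 (1994).
\bibitem{Qui95} F. Quinn, Lectures on axiomatic topological quantum field theory, in Geometry and Quantum Field Theory, IAS/Park City Math. Series 1, 1995.
\bibitem{RS72} C. Rourke and B. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972.
\bibitem{Seg73} G. Segal, Configuration-spaces and iterated loop-spaces, Invent. Math. 21 (1973).
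\bibitem{Ser53} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens, Ann. of Math. 58 (1953).
\bibitem{TV92} V. Turaev and O. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, Topology 31 (1992).
\bibitem{Vog74} P. Vogel, Cobordisme d'immersions, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974).
\bibitem{Wal21} K. Walker, A universal state sum, arXiv:2104.02101.
\bibitem{Wel66} R. Wells, Cobordism groups of immersions, Topology 5 (1966).
\bibitem{Wes26} G. Wesley, Unitary TQFTs, unitary disk-like $n$-categories, and higher Hilbert spaces, arXiv:2609.19713.
\bibitem{Wil66} R. Williamson, Cobordism of combinatorial manifolds, Ann. of Math. 83 (1966).
\end{thebibliography}

\end{document}
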